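\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{{\mathbb K}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\ot}{\otimes}
\newcommand{\lon}{\longrightarrow}
\newcommand{\caD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\End}{{\mathcal E}\mathit{nd}}
\newcommand{\Linf}{{\mathcal L}\mathit{ie}_\infty}
\newcommand{\Assb}{{\mathcal A}\mathit{ssb}}
\newcommand{\LB}{{\mathcal L}\mathit{ieb}}
\newcommand{\wLB}{\widehat{{\mathcal L}\mathit{ieb}}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\dgs}{d_{\mathfrak{gs}}}
\newcommand{\si}{{\mathsf i}}
\newcommand{\sr}{{\mathsf r}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\fGC}{\mathsf{fGC}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
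\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\sloppy

\title[Universal formality maps]{Universal formality maps for Lie bialgebras:\\
a short proof of their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Merkulov and Willwacher which
classifies universal formality maps for quantizations of Lie bialgebras.

A formality map is a strongly homotopy bialgebra structure on the symmetric
algebra of the universal strongly homotopy Lie bialgebra. By substitution it
produces a $\Linf$ quasi-isomorphism for every object of every tensor
category. For a vector space this is the formality theorem. For the universal
object itself, twisting this quasi-isomorphism computes the deformation complex
of the formality map, and passing to Maurer--Cartan elements shows that the
homotopy classes of formality maps form a torsor over the
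Grothendieck--Teichm\"uller group.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{\bf Introduction}

\subsection{The problem and earlier work}
Drinfeld \cite{D1} asked for a quantization of Lie bialgebras by universal
formulae. Etingof and Kazhdan \cite{EK} built one from each Drinfeld
associator, and Tamarkin \cite{Ta} showed that the Grothendieck--Teichm\"uller
group acts non-trivially on quantizations. Merkulov \cite{Me1} lifted universal
quantizations to formality maps for the Gerstenhaber--Schack complex of a
symmetric algebra; Ginot and Yalin \cite{GY} approach this formality through
$E_3$-algebras. Merkulov and Willwacher \cite{MW1} then classified the
universal formality maps up to homotopy. This note gives a simpler proof of
their theorem.

\subsection{Formality with coefficients}
Let $\Assb_\infty$ be a minimal resolution of the prop of associative
bialgebras, and $\wLB_\infty$ the genus completed minimal resolution of the
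prop of Lie bialgebras. View a prop $\cP$ as a tensor category generated by one
object $X$. The polydifferential prop $\caD\cP$ is then the endomorphism prop
of the symmetric algebra of $X$. A {\em formality map} is a morphism
$\Assb_\infty\to\caD\wLB_\infty$ which deforms the standard bialgebra structure
and satisfies a boundary condition (\S\ref{def:formality}).

Our starting point is that the formality theorem has a proof of a few lines
which works in any tensor category. It therefore applies to the generating
object of $\wLB_\infty$, and there it yields the classification. Items (ii),
(iii) and (iv) below all come from this one quasi-isomorphism.

\subsection{Main Theorem}\label{main} (Merkulov--Willwacher)
{\em
\begin{itemize}
\item[(i)] Every Drinfeld associator $\fA$ gives rise to a formality map
$$
F_\fA:\Assb_\infty\lon\caD\wLB_\infty .
$$
For an associator with the usual normalization, the one-vertex part of the
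value of $F_\fA$ on the $(m,n)$-generator is $\frac{1}{m!n!}$ times the
$(m,n)$-corolla, for all $m$ and $n$.

\item[(ii)] For every graded vector space $V$, a formality map induces a
$\Linf$ quasi-isomorphism
$$
\Def\big(\LB_\infty\stackrel{0}{\to}\End_V\big)\lon
\Def\big(\Assb_\infty\stackrel{\rho_0}{\to}\End_{\odot^\bullet V}\big),
$$
where $\rho_0$ is the standard bialgebra structure on $\odot^\bullet V$.

\item[(iii)] Every formality map $F$ determines a canonical quasi-isomorphism
from the full oriented graph complex,
$$
\fGC_3^\uparrow\lon\Def\big(\Assb_\infty\stackrel{F}{\to}\caD\wLB_\infty\big)[1].
$$

\item[(iv)] The group $GRT=GRT_1\rtimes\K^*$ acts freely and transitively on
the set of homotopy classes of formality maps. This set can thus be identified
with the set of Drinfeld associators.
\end{itemize}
}

\smallskip

We import the same substantial results as \cite{MW1}: the two minimal
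resolutions, the Etingof--Kazhdan theorem, and the graph complex computations
of \cite{MW2,Wi1,Wi2}. They are stated in \S\ref{sec:inputs}, together with the
standard Goldman--Millson theorem. No result of \cite{MW1} is used.

The proof in \cite{MW1} passes through two-coloured props, a resolution theorem
for one of them (which rests on the Koszulness of Leibniz pairs and two
spectral sequences), and an identification of $\caD\wLB_\infty$ with a prop of
graphs. A further spectral sequence gives (iii). All of this is replaced here
by Lemma~\ref{hkr} and Theorem~\ref{formality}. We also supply two steps which
\cite{MW1} does not write out: the boundary condition in (i), and the passage
from a cohomology group to a torsor in (iv).

Several ingredients are not new. The description of $\caD$ which we use is the
construction $S(\mathbf P)$ from the theory of quantization functors
\cite{EE,EG}. Lemma~\ref{hkr} is the known computation of the
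Gerstenhaber--Schack cohomology of a symmetric algebra (cf.\ \cite{Me2}). The
lifting of the Etingof--Kazhdan morphism, followed by an inductive check of the
boundary condition, is the strategy of \cite{Me1,MW1}. Deducing a
classification from a formality theorem is Kontsevich's method for star
products \cite{Ko}. The invertibility of quantization functors \cite{EE} is a
close relative of Proposition~\ref{torsor}, and \cite{Do} contains the Poisson
analogue of (iv).

\subsection{Comments on the statement}
We follow the arXiv text of \cite{MW1}, with three clarifications.

(a) We apply $\caD$ to the whole prop, identity included, an option noted in
\cite[Remark 2.2.1]{MW1}. So graphs may contain {\em strands}, that is, edges
which meet no vertex. This is necessary: operators without strands are not
closed under composition (\S\ref{symbols}), and without the strand there would
be two rescaling classes in (iii) instead of one. The values of $F_\fA$ on
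generators can still be taken free of strands (Remark~\ref{strands}).

(b) The shift in (iii) is the one which appears in \cite[\S 5.4]{MW1}.

(c) The factor $\K^*$ in (iv) changes the constants in the boundary condition,
so we let these be arbitrary non-zero scalars. With the constants fixed as in
(i) one gets a $GRT_1$-torsor. As in \cite{MW1}, the identification in (iv) is
an identification of torsors. We do not claim that it agrees with the
Etingof--Kazhdan assignment $\fA\mapsto F_\fA$.

\subsection{Notation}
The field $\K$ has characteristic zero, differentials have degree $+1$, and
$V[k]^i=V^{i+k}$. Elements of $\cP(m,n)$ have $m$ outputs and $n$ inputs. A
{\em tensor category} is a symmetric monoidal dg category over $\K$ which has
images of idempotents and countable direct sums compatible with $\ot$. The
differential in its $\Hom$ complexes is denoted by $d$. Formulae written with
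elements stand for the corresponding composites of morphisms.

\section{\bf The polydifferential functor and the Gerstenhaber--Schack complex}

\subsection{The functor $\caD$}
For an object $X$ of a tensor category let $S=SX=\bigoplus_{k\geq0}\odot^kX$.
This is a commutative and cocommutative Hopf algebra in which $X$ is primitive.
Its product $\mu_0$ and coproduct $\Delta_0$ define a morphism
$\rho_0:\Assb\to\End_{SX}$.

A dg prop $\cP$ becomes a tensor category once we adjoin formal direct sums and
summands. Let $X$ be its generating object, and put
$$
\caD\cP:=\End_{SX}.
$$
Thus $\caD\cP(m,n)$ consists of series of elements of $\cP$ whose inputs are
gathered into $n$ symmetrized bunches, and outputs into $m$ such bunches; a
bunch may be empty. A representation of $\cP$ in an object $Y$ induces one of
$\caD\cP$ in $SY$. The functor $\caD$ preserves surjections and
quasi-isomorphisms, being built from sums, products and invariants of finite
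groups.

\subsection{Symbols}\label{symbols}
Let $c=\Delta_0^{(m)}\circ\mu_0^{(n)}:S^{\ot n}\to S^{\ot m}$ be the iterated
product followed by the iterated coproduct. It is a morphism of Hopf algebras,
so it is invertible for the convolution product $*$. Hence every
$g:S^{\ot n}\to S^{\ot m}$ is uniquely of the form $f*c$, that is,
$$
g(a_1,\dots,a_n)=f(a_1',\dots,a_n')\cdot\Delta_0^{(m)}(a_1''\cdots a_n''),
\qquad \Delta_0a=a'\ot a''.
$$
We call $f$ the {\em symbol} of $g$. For a vector space this is the expansion
of $g$ into polydifferential operators, and the graphs drawn in \cite{MW1} are
symbols. The symbols of $\mu_0$ and $\Delta_0$ are empty graphs, whereas the
symbol of $\mu_0\circ\Delta_0=\Id*\Id$ is $\Id_S$, which consists of strands.

\subsection{The Gerstenhaber--Schack complex}
Put
$$
C_X=\prod_{m,n\geq1}\Hom(S^{\ot n},S^{\ot m})[2-m-n],\qquad
\fg_X=\prod_{m,n\geq1}\Hom(\wedge^nX,\wedge^mX)[2-m-n].
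$$
The Gerstenhaber--Schack differential \cite{GS} of a bialgebra is the total
differential of a bicomplex $(d',d'')$. On a cochain $g$ with $n$ inputs and
$m$ outputs,
\begin{align*}
(d'g)(a_0,\dots,a_n)={}&\Delta^{(m)}(a_0)\,g(a_1,\dots,a_n)
+(-1)^{n+1}g(a_0,\dots,a_{n-1})\,\Delta^{(m)}(a_n)\\
&+\sum_{i=1}^n(-1)^ig(a_0,\dots,a_{i-1}a_i,\dots,a_n),
\end{align*}
and $d''$ is given by the dual formula. We call the terms of the first line
{\em outer} and those of the second line {\em inner}. For the bialgebra $S$ we
get a differential $\dgs$ on $C_X$.

Regard $\phi\in\Hom(\wedge^nX,\wedge^mX)$ as a skew-symmetric map
$X^{\ot n}\to X^{\ot m}$, extend it by zero to $S^{\ot n}$, and set
$$
\si(\phi)=\frac{1}{m!n!}\,\phi*c .
$$
For $m=n=1$ this is the derivation of $S$ which extends $\phi$. In the other
direction, let $\sr(g)$ be the component $X^{\ot n}\to X^{\ot m}$ of $g$, summed
with signs over all permutations of the inputs and of the outputs.

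\subsubsection{\bf Lemma}\label{hkr}
{\em The maps $\si$ and $\sr$ are mutually inverse homotopy equivalences
between $(\fg_X,0)$ and $(C_X,\dgs)$. The homotopy is built from natural
operations on Schur functors of $X$. In particular,
$\si:(\fg_X,d)\to(C_X,d+\dgs)$ is a quasi-isomorphism.}

\begin{proof}
Substitute $g=f*c$ into $d'$. As $S$ is commutative, the factors
$\Delta_0^{(m)}(a_0)$ and $\Delta_0^{(m)}(a_n)$ in the outer terms are absorbed
by $c$. So the symbol of $d'g$ is given by the same formula applied to $f$,
with these two factors replaced by the counit. The dual statement holds for
$d''$. Passing to symbols therefore identifies $(C_X,\dgs)$ with
$\Hom(B,\Omega)$, where $B$ and $\Omega$ are the bar and cobar complexes of $S$
with trivial coefficients. Their terms of length zero are direct summands, and
are omitted.

If $X$ is a vector space, then $\mathrm{Tor}^{S}_n(\K,\K)=\wedge^nX$, with
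representatives the skew tensors in $X^{\ot n}\subset B$. In polynomial degree
$k$ this is a statement about a complex of $\bS_k$-modules. By semisimplicity
that complex retracts equivariantly onto its cohomology. Hence $B$ retracts
onto $\bigoplus_{n\geq1}\wedge^nX[n]$ in every tensor category. The dual
statement holds for $\Omega$, so $\si$ is a homotopy equivalence.

After skew-symmetrization of the inputs, the inner terms of $d'g$ vanish and
the outer ones cancel, again by commutativity. Thus $\sr d'=0$, and dually
$\sr d''=0$. Finally $\sr\si=\Id$, because $\si(\phi)$ restricts to
$\phi/m!n!$ on $X^{\ot n}$. A left inverse of a homotopy equivalence is a
homotopy inverse.
\end{proof}

\section{\bf Resolutions, deformation complexes and graph complexes}
\label{sec:inputs}

This section fixes notation and lists the results which we quote.

\subsection{Lie bialgebras}
The prop $\LB_\infty$ is freely generated by skew-symmetric corollas $e^m_n$ of
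degree $3-m-n$, where $m,n\geq1$ and $m+n\geq3$. The differential
$\delta e^m_n$ is the sum, with signs, of all two-vertex trees with the same
labelled legs. The projection $\pi:\LB_\infty\to\LB$ is a quasi-isomorphism
\cite{MaVo,Va}.

Give $e^m_n$ the {\em weight} $m+n-2$. Both $\delta$ and $\pi$ preserve weight,
and for any graph
\begin{equation}\label{degree}
\text{degree}=\text{number of vertices}-\text{weight}.
\end{equation}
Graphs with given numbers of legs and given weight are finite in number, and
completion by weight is completion by genus. For $\cP=\LB_\infty$ or $\LB$ we
set $\caD\widehat\cP=\varprojlim\caD(\cP/\cP_{>w})$. We define
$\fg(\widehat\cP)$ and $C(\widehat\cP)$ as the corresponding limits of $\fg_X$
and $C_X$. All of these are products of their weight components. The subscript
$+$ denotes the part of positive weight.

\subsection{Associative bialgebras}
Markl's minimal resolution $\Assb_\infty$ \cite{Ma} is freely generated by
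corollas $\xi^m_n$ of degree $3-m-n$, without symmetries. The binary generators
$\xi^1_2$ and $\xi^2_1$ are the product and the coproduct. The differentials of
the three generators of degree $-1$ are the bialgebra relations. We need only
the following information about the rest of the differential $\delta$; see
\cite[Theorem 82 and its proof]{MV}.

\begin{itemize}
\item[(A)] The generators can be chosen so that, at any bialgebra in any graded
prop, the linearization of the expressions $\delta\xi^m_n$ is the
Gerstenhaber--Schack differential of that bialgebra.
\end{itemize}

The Etingof--Kazhdan theorem is used in its propic form \cite{EK},
\cite[\S\S1.4, 1.9]{EG}.

\begin{itemize}
\item[(EK)] Each normalized Drinfeld associator $\fA$ gives a morphism
$f_\fA:\Assb\to\caD\wLB$ whose part of weight zero is $\rho_0$. Its part of
weight one is sent by $\sr$ to the bracket and the cobracket.
\end{itemize}

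\subsection{Deformation complexes}\label{defcx}
Let $\cP$ be one of the two resolutions and $f:\cP\to\End_Y$ a morphism. We use
the $\Linf$ algebra $\Def(f)$ of \cite{MV}, extended by the summand $\Hom(Y,Y)$
as in \cite{Me1,MW1}. Its structure is defined by the following property. Let
$\fm$ be a finite-dimensional nilpotent dg commutative algebra. Then
$\nu=\nu_{1,1}+\nu'\in\Def(f)\ot\fm$ is a Maurer--Cartan (MC) element if and
only if $\nu_{1,1}$ deforms the differential of $Y$, and $f+\nu'$ is a morphism
of dg props for the deformed differential. Twisting by an MC element amounts to
changing the base point $f$. In particular,
$$
\fg_X=\Def(\LB_\infty\stackrel{0}{\to}\End_X),\qquad
C_X=\Def(\Assb_\infty\stackrel{\rho_0}{\to}\End_{SX}).
$$
The first is a dg Lie algebra. By (A), the differential of the second is
$d+\dgs$. We use the following case of the Goldman--Millson theorem
\cite[Theorem 1.1]{DR}.

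\begin{itemize}
\item[(GM)] Consider two $\Linf$ algebras, each the product of its components
of positive weight. A weight-preserving $\Linf$ quasi-isomorphism between them
induces a bijection on gauge equivalence classes of MC elements.
\end{itemize}

\subsection{Graph complexes}
The identity of $\wLB_\infty$ is an MC element
$\gamma=\sum e^m_n\in\fg_+(\wLB_\infty)$. Put
$\Der=\fg(\wLB_\infty)^\gamma[1]$, the superscript denoting the twist. Let
$\Der_c$ be the subcomplex of connected graphs, the single strand included. Its
cocycles of degree zero are derivations of the dg prop $\wLB_\infty$.

The oriented graph complex $\GC_3^{or}$ consists of series of connected
directed graphs without legs or directed cycles. All vertices are at least
bivalent, and none has exactly one input and one output. A graph with $v$
vertices and $l$ edges has degree $3(v-1)-2l$, and the differential splits
vertices. Put
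$$
\GC_3^\uparrow=\GC_3^{or}\oplus\K,\qquad
\fGC_3^\uparrow=\widehat{\odot}^{\geq1}\big(\GC_3^\uparrow[-3]\big)[3].
$$

\begin{itemize}
\item[(G1)] \cite[Theorem 1.2.1]{MW2} Attaching legs in all possible ways is a
morphism of dg Lie algebras $\GC_3^{or}\to\Der_c$ which preserves the loop
order. Together with $1\mapsto\sum(m+n-2)e^m_n$ it gives a quasi-isomorphism
$\GC_3^\uparrow\to\Der_c$.
\item[(G2)] \cite{Wi1,Wi2} There is an isomorphism of Lie algebras
$H^0(\GC_3^{or})\cong\grt_1$. It takes the loop order to the standard grading
of $\grt_1$.
\end{itemize}

Finally, $GRT=\exp(\grt_1)\rtimes\K^*$, where $\K^*$ acts through that grading.
This group acts freely and transitively on the non-empty set of Drinfeld
associators with arbitrary non-zero normalization constant \cite{D2}.

\section{\bf Existence of formality maps}

\subsection{Boundary conditions}
Given a morphism $F:\Assb_\infty\to\caD\wLB_\infty$, write $F^{(k)}$ for the
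part with $k$ vertices of its values on the generators. Call $F$ a
{\em deformation} if $F^{(0)}=\rho_0$. Since $\wLB_\infty$ has no elements of
positive degree, deformations are the same as MC elements $F-\rho_0$ of
$C_+(\wLB_\infty)$.

The only vertex of a graph in $F^{(1)}(\xi^m_n)$ has degree $3-m-n$, hence
valence $m+n$. It follows that
$$
\sr F^{(1)}(\xi^m_n)=\lambda_{m,n}\,e^m_n,\qquad \lambda_{m,n}\in\K .
$$
Put $\alpha=\lambda_{1,2}$ and $\beta=\lambda_{2,1}$. The gauge transformation
generated by $u$ changes $F^{(1)}$ by $\dgs u^{(1)}$. So the numbers
$\lambda_{m,n}$ are gauge invariant.

\subsubsection{\bf Definition}\label{def:formality}
A {\em formality map} is a deformation which satisfies
\begin{equation}\label{boundary}
F^{(1)}(\xi^m_n)=\lambda_{m,n}\,\si(e^m_n)
\end{equation}
with all $\lambda_{m,n}\neq0$. It is {\em normalized} if all $\lambda_{m,n}=1$;
this is the boundary condition of \cite{MW1}. Two formality maps are
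{\em homotopic} if they are gauge equivalent after one of them is conjugated by
a dilation $S(t\,\Id_X)$, $t\in\K^*$.

\subsubsection{\bf Lemma}\label{coeff}
{\em Every deformation is gauge equivalent to one which satisfies
(\ref{boundary}). Moreover $\lambda_{m,n}=\pm\alpha^{n-1}\beta^{m-1}$, with a
sign depending only on $m$ and $n$.}

\begin{proof}
The one-vertex part of $\delta F=F\delta$ reads $\dgs F^{(1)}=0$. By
Lemma~\ref{hkr}, $F^{(1)}=\si\sr F^{(1)}+\dgs u$ for some $u$ with one vertex.
The gauge transformation generated by $-u$ removes the last term. Assume
(\ref{boundary}) from now on.

Let $n\geq2$ and $m+n\geq4$. Let $T$ be the tree in which inputs $1$ and $2$
enter $e^1_2$, whose output enters $e^m_{n-1}$. Apply $\sr$ to the two-vertex
part of
$$
\delta F(\xi^m_n)=F(\delta\xi^m_n)
$$
and compare the coefficients of $T$. On the left it is $\pm\lambda_{m,n}$.

On the right, the terms linear in $F^{(2)}$ add up to $\pm\dgs F^{(2)}$, which
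$\sr$ kills. In each remaining term, two vertices of a graph in
$\delta\xi^m_n$ are replaced by $F^{(1)}$ and all others by $\rho_0$. To produce
$T$, these two vertices must be $\xi^1_2$ and, above it, $\xi^m_{n-1}$. Put
$g=F^{(1)}(\xi^m_{n-1})$. We claim that such terms add up to the inner terms of
$\pm d'g$, with $F^{(1)}(\xi^1_2)$ in place of the product.

For $m+n=4$ this is read off from the associativity and compatibility
relations. For $m+n\geq5$, work modulo the graphs with at least two trivalent
vertices. In this quotient $F(\xi^1_2)$ and $F(\xi^2_1)$ form a strict
bialgebra, because the boundaries of degree zero consist of such graphs. So (A)
applies to it. Only in the inner terms of $d'g$ does a product feed into $g$,
and the claim follows.

On $X^{\ot n}$ these inner terms are
$$
\frac{\lambda_{m,n-1}}{m!\,(n-1)!}\sum_{i=1}^{n-1}(-1)^i\,
e^m_{n-1}\Big(x_1,\dots,\frac{\alpha}{2}\,e^1_2(x_i,x_{i+1}),\dots,x_n\Big).
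$$
Moving the $i$-th argument to the front costs $(-1)^{i-1}$, and moving the pair
$x_i,x_{i+1}$ is an even permutation. So under $\sr$ each of the $n-1$ summands
yields $T$ exactly $2\,(n-2)!\,m!$ times, always with the same sign. Therefore
$\lambda_{m,n}=\pm\alpha\lambda_{m,n-1}$. The dual computation gives
$\lambda_{m,1}=\pm\beta\lambda_{m-1,1}$ for $m\geq3$, and the formula follows by
induction.
\end{proof}

We absorb these signs into the generators $e^m_n$ once and for all. Thus a
deformation is gauge equivalent to a formality map if and only if
$\alpha\beta\neq0$.

\subsection{Existence Theorem}\label{existence}
{\em Every normalized Drinfeld associator $\fA$ gives a normalized formality
map $F_\fA$, which lifts $f_\fA$ up to gauge equivalence.}

\begin{proof}
The map $\caD\pi:\caD\wLB_\infty\to\caD\wLB$ is a surjective quasi-isomorphism.
Lift the values of $f_\fA$ on the binary generators to elements of degree zero,
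and proceed by induction on $m+n$. For $m+n\geq4$ the element
$F(\delta\xi^m_n)$ is already defined. It is closed and killed by $\caD\pi$,
hence exact. Let $F(\xi^m_n)$ be a primitive of it.

The map $\pi$ is bijective in weights $0$ and $1$. So by (EK), $F$ is a
deformation with $\alpha=\beta=1$. Now apply Lemma~\ref{coeff}.
\end{proof}

\subsubsection{\bf Remark}\label{strands}
This remark is not used below. Suppose that every graph in $\delta\xi^m_n$ has
exactly one directed path from each input to each output, as is the case for
the fractions from which $\delta$ is built in \cite{Ma}. Then the values of
$F_\fA$ on generators can be taken to have symbols without strands.

Indeed, $c=\exp(\sum s_{ji})$, where $s_{ji}$ is a strand from the $i$-th input
bunch to the $j$-th output bunch. Compose operators with strand-free symbols
along a graph. The result is a strand-free series times
$\exp(\sum N_{ji}s_{ji})$, where $N_{ji}$ counts the paths from $i$ to $j$. So
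the strand-free symbols form a $\Linf$ subalgebra of $C(\wLB_\infty)$. The
symbols with strands form a complementary subcomplex. By the proof of
Lemma~\ref{hkr}, its first cohomology consists of the graphs with strands in
$\wLB(1,2)\oplus\wLB(2,1)$, and there are none. Hence strands can be gauged
away weight by weight. Condition (\ref{boundary}) then holds automatically,
since a skew corolla has at most one leg in each symmetrized bunch.

\section{\bf Formality and classification}

\subsection{Theorem}\label{formality}
{\em Let $F$ be a formality map and $X$ an object of a tensor category. The
formula
\begin{equation}\label{U}
U(\nu)=\si(\nu_{1,1})+\caD(\nu')\circ F-\rho_0,\qquad \nu=\nu_{1,1}+\nu',
\end{equation}
defines a $\Linf$ quasi-isomorphism $U:\fg_X\to C_X$.}

\begin{proof}
Here $\caD(\nu')\circ F$ is obtained by substituting $\nu'$ into the vertices
of the graphs in $F$. By (\ref{degree}), the graphs in $F^{(k)}(\xi^m_n)$ all
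have the same weight, so only finitely many of them act on inputs of given
polynomial degree. Thus (\ref{U}) is a formal power series in $\nu$ without
constant term. Equivalently, it is a morphism of coalgebras
$$
\odot^{\geq1}(\fg_X[1])\lon\odot^{\geq1}(C_X[1]).
$$
We must show that this morphism commutes with the differentials.

Let $\fm$ be as in \S\ref{defcx} and let $\nu\in\fg_X\ot\fm$ be an MC element.
Then $\nu'$ is a $\LB_\infty$-structure on $X$ with the differential deformed by
$\nu_{1,1}$. The induced differential on $SX$ is deformed by $\si(\nu_{1,1})$,
and $\caD(\nu')\circ F$ is an $\Assb_\infty$-structure on $SX$ for this
differential. In other words, $U(\nu)$ is an MC element.

MC elements with coefficients in $\fm$ are the same as morphisms of dg
coalgebras from $\fm^*$ to the coalgebras above. The source is the union of its
finite-dimensional dg subcoalgebras. Taking these for $\fm^*$, we see that $U$
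commutes with the differentials.

By (\ref{boundary}), the linear term $U_1$ equals $\lambda_{m,n}\si$ on the
$(m,n)$-component, where $\lambda_{1,1}=1$. It is a quasi-isomorphism by
Lemma~\ref{hkr}.
\end{proof}

Apply the theorem to the generating object of $\cP/\cP_{>w}$, where
$\cP=\LB_\infty$ or $\LB$, and pass to the limit. Substitution adds weights,
and the homotopy of Lemma~\ref{hkr} preserves them. We get $\Linf$ morphisms
\begin{equation}\label{Uuniv}
U:\fg(\widehat\cP)\lon C(\widehat\cP)
\end{equation}
which preserve weight and are quasi-isomorphisms in each weight.

\subsection{The deformation complex of a formality map}

\subsubsection{\bf Proposition}\label{defF}
{\em A formality map $F$ determines quasi-isomorphisms}
$$
\fGC_3^\uparrow\lon\Der\lon
\Def\big(\Assb_\infty\stackrel{F}{\to}\caD\wLB_\infty\big)[1].
$$

\begin{proof}
Take $\cP=\LB_\infty$ in (\ref{Uuniv}) and twist by $\gamma$. Since
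$U(\gamma)=F-\rho_0$, the linear term of the twisted morphism is the required
second arrow. As $\gamma$ has positive weight, the associated graded of this
arrow for the weight filtration is the untwisted map $U_1$. The filtration is
complete, so the arrow is a quasi-isomorphism.

The differential of $\Der$ either splits a vertex or grafts a corolla onto one
leg. Thus it acts on each connected component separately, and disjoint union
gives an isomorphism of complexes
$\Der[-3]\cong\widehat{\odot}^{\geq1}(\Der_c[-3])$. The first arrow is the
completed symmetric power of the map in (G1). That map is the linear dual of a
map between complexes spanned by graphs. By the K\"unneth formula its completed
symmetric power is again a quasi-isomorphism.
\end{proof}

\subsection{Homotopy classes of formality maps}
Let $\Aut$ be the group of continuous automorphisms of the prop $\wLB$. Let
$\Inn$ be the normal subgroup of conjugations by invertible elements of
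$\wLB(1,1)$, and put $\Out=\Aut/\Inn$.

\subsubsection{\bf Proposition}\label{torsor}
{\em The homotopy classes of formality maps form an $\Out$-torsor.}

\begin{proof}
Fix a normalized formality map $F$, which exists by Theorem~\ref{existence}. By
(GM), both arrows in
$$
C_+(\wLB_\infty)\stackrel{\caD\pi}{\lon}C_+(\wLB)
\stackrel{U}{\longleftarrow}\fg_+(\wLB)
$$
induce bijections on gauge equivalence classes of MC elements.

The Lie algebra $\fg_+(\wLB)$ has zero differential. Its MC elements are the
Lie bialgebra structures on the generating object of $\wLB$, that is, the
continuous endomorphisms $\varphi$ of $\wLB$. Its gauge group
$\exp\wLB(1,1)_+$ acts by composing $\varphi$ with conjugations. By (\ref{U}),
the endomorphism $\varphi$ corresponds to the class of
$\caD(\varphi\circ\pi)\circ F$.

Modulo higher weight, $\varphi$ multiplies the bracket and the cobracket by two
scalars. These are the invariants $\alpha$ and $\beta$ of the corresponding
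class, and $\varphi$ is invertible if and only if $\alpha\beta\neq0$. By
Lemma~\ref{coeff}, gauge classes of formality maps therefore correspond to
automorphisms of $\wLB$ modulo conjugations by $\exp\wLB(1,1)_+$. Dilations
correspond to conjugations by scalars. Hence the homotopy classes are in
bijection with $\Out$.

The group $\Aut$ acts on $C_+(\wLB)$ through $\caD$, and so on the homotopy
classes, independently of the choice of $F$. Our bijection turns this action
into left multiplication.
\end{proof}

\subsubsection{\bf Proposition}\label{out}
{\em There is an isomorphism $\Out\cong GRT$. The classes with
$\alpha=\beta=1$ form the subgroup $GRT_1$.}

\begin{proof}
Let $\Aut_1$ be the subgroup given by $\alpha=\beta=1$, and put
$\Inn_1=\Inn\cap\Aut_1$. Then $\Aut=\Aut_1\rtimes(\K^*)^2$, and conjugation by a
scalar $t$ has $(\alpha,\beta)=(t^{-1},t)$. So
$\Out=(\Aut_1/\Inn_1)\rtimes\K^*$, where $\K^*$ rescales the cobracket.

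The logarithm identifies $\Aut_1$ with the derivations of $\wLB$ which raise
the weight, and $\Inn_1$ with the inner ones among them. A derivation is given
by its values in $\wLB(1,2)$ and $\wLB(2,1)$. These consist of connected
graphs, and a term of loop order $g$ raises the weight by $2g$. Hence
$\Aut_1/\Inn_1=\exp(\mathfrak o)$, where $\mathfrak o$ is the Lie algebra of
outer derivations of positive loop order.

Outer derivations form the first cohomology of the connected part of
$\fg(\wLB)^{\pi(\gamma)}$. The map induced by $\pi$ from $\Der_c[-1]$ to this
complex is a quasi-isomorphism, as one sees from the weight filtration. It
sends a derivation of $\wLB_\infty$ to the induced derivation of the cohomology
$\wLB$, so it respects commutators. By (G1) and (G2),
$$
\mathfrak o\cong H^0(\GC_3^{or})\cong\grt_1 .
$$
A connected trivalent graph with $m$ outputs and $g$ loops contains $m-1+g$
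cobrackets. So rescaling the cobracket by $\beta$ acts on derivations of loop
order $g$ by $\beta^g$. This is the action which defines $GRT$.
\end{proof}

\subsection{Proof of the Main Theorem \ref{main}}
For a normalized associator, item (i) is Theorem~\ref{existence}. Any other
associator is a rescaling of a normalized one by some $t\in\K^*$, and we then
compose with the automorphism $e^m_n\mapsto t^{m-1}e^m_n$.

Item (ii) is Theorem~\ref{formality} for $X=V$.

Item (iii) is Proposition~\ref{defF}.

By Propositions~\ref{torsor} and~\ref{out}, the homotopy classes of formality
maps form a $GRT$-torsor, and the normalized ones a $GRT_1$-torsor. Drinfeld
associators also form a $GRT$-torsor. Choosing one associator $\fA_0$, we get
the bijection $g\cdot\fA_0\mapsto g\cdot[F_{\fA_0}]$, $g\in GRT$. This proves
(iv). \hfill$\square$

\end{document}
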